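\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}

\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Newt}{Newt}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\ord}{ord}

\title{Gaps between jumping numbers and the realization problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

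\begin{document}

\begin{abstract}
We study which sets of rational numbers are sets of jumping numbers on smooth complex varieties of unrestricted dimension. We prove that the largest gap that can follow a jumping number $\xi$ with denominator $N$ is asymptotic to $\xi\log\log N/\log N$, uniformly for $\xi$ in compact subsets of $(0,\infty)$. In particular, the hypersurfaces of all dimensions together have only finitely many sets of jumping numbers with a given minimal spacing. We also show that it is decidable whether a given finite set is the set of jumping numbers below a given bound of some ideal.
\end{abstract}

\maketitle

\section{Introduction}

The multiplier ideals $\cJ(\fa^c)$ of an ideal $\fa$ on a smooth complex variety change at a discrete sequence $\xi_1<\xi_2<\cdots$ of rational values of $c$, the jumping numbers of $\fa$. Their systematic study began with the work of Ein, Lazarsfeld, Smith and Varolin~\cite{ELSV}. They found the basic restrictions on such a sequence: it is eventually periodic, and $\xi_{i+1}-\xi_i\le\xi_1$.

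On a surface much more is known. J\"arvilehto~\cite{J} computed the jumping numbers of a simple complete ideal. Hyry and J\"arvilehto~\cite[Theorem 4.3]{HJ} characterized those of any complete ideal by means of the dual graph. They also showed in~\cite[Proposition 4.12]{HJ} that a jumping number forces further ones, at distances governed by the multiplicities of the exceptional divisors near its support. The contribution of a divisor is much harder to describe in higher dimensions (see~\cite{BV}).

The purpose of this article is to ask which sequences can occur at all, when neither the ideal nor the dimension is fixed. A single jumping number is then subject to no condition, since $n/d$ is the first jumping number of $(x_1,\dots,x_n)^d$. We will see that two consecutive ones already obey an arithmetic law, and that this law does not involve the dimension.

To be more precise, let $\xi$ and $\xi+\delta$ be consecutive jumping numbers, and let $N$ be the denominator of $\xi$. We prove in Theorem~\ref{bound} that
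$$\varphi(N)\le\bigl((\lfloor\xi\rfloor+1)\lceil1/\delta\rceil\bigr)^{\xi/\delta},$$
where $\varphi$ is Euler's function. Hence, for each $\delta>0$, only finitely many sets with spacing at least $\delta$ are sets of jumping numbers of hypersurfaces (Corollary~\ref{finite}). For complete ideals on a surface we obtain the sharp inequality $N\delta^2\le1$ in every characteristic (Proposition~\ref{surface}).

Our main result, Theorem~\ref{law}, says that the general bound is asymptotically attained at \emph{every} rational number. If $\gap(\xi)$ is the supremum of the gaps that can follow $\xi$, then
$$\gap(\xi)=(1+o(1))\,\xi\,\frac{\log\log N}{\log N}\qquad(N\to\infty),$$
uniformly for $\xi$ in compact subsets of $(0,\infty)$. For instance, the question whether $\xi$ is the only jumping number in $(0,1)$ of some hypersurface has a sharp threshold at $1-\xi=\log\log N/\log N$ (Corollary~\ref{single}).

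We then turn to the realization problem for arbitrary finite sets. Theorem~\ref{decide} gives an algorithm which decides whether a finite set $S\subset(0,T)$ is the set of jumping numbers smaller than $T$ of some ideal on some smooth variety. This is an algorithmic answer only. We obtain neither a closed description of the realizable sets nor a bound for the running time.

There are two technical tools. Lemma~\ref{thick} shows that a gap bounds both the number of variables and the order of the jets needed to produce $\xi$. Lemma~\ref{construction} encodes a prescribed rational number in a monomial ideal of asymptotically least degree. Truncating an ideal without changing its order along a divisor, and passing from jets to formal power series, are ideas from the work of de Fernex, Ein, Koll\'ar and Musta\c t\u a on log canonical thresholds in fixed dimension (\cite{dFM}, \cite{K}, \cite{dFEM}). The threshold of a squarefree monomial ideal is the fractional covering number of a hypergraph, and the possible values of the latter were studied by Chung, F\"uredi, Garey and Graham~\cite{CFGG}.

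We leave open whether $N\delta^n\le1$ holds in every dimension $n$.

\section{Preliminaries}

We first fix notation and collect the known results that we use. A general reference is~\cite[Chapter 9]{L}. For power series rings, see~\cite{dFM}.

Except in Proposition~\ref{surface}, a ring $R$ is the coordinate ring of a smooth irreducible affine complex variety, a localization of such a ring at a maximal ideal, or $\bbC[[x_1,\dots,x_n]]$. When $R$ is local, $\fm$ is its maximal ideal.

Let $\fa\subset R$ be a nonzero ideal. A \textit{log resolution} of $\fa$ is a projective birational morphism $\pi\colon Y\to\Spec R$ such that $Y$ is regular, $\fa\cO_Y=\cO_Y(-D)$, and the support of $D$ and the exceptional locus lie in a simple normal crossing divisor $\sum_\gamma E_\gamma$. Write $D=\sum d_\gamma E_\gamma$. Let $K=\sum k_\gamma E_\gamma$ be the relative canonical divisor, which is defined by the zeroth Fitting ideal of $\Omega_{Y/R}$. We denote by $v_\gamma$ the order of vanishing along $E_\gamma$.

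For $c\ge0$ the \textit{multiplier ideal} is $\cJ(\fa^c)=\Gamma(Y,\cO_Y(K-\lfloor cD\rfloor))$. Thus
\begin{equation}\label{crit}
g\in\cJ(\fa^c)\quad\Longleftrightarrow\quad v_\gamma(g)+k_\gamma+1>c\,d_\gamma\ \text{ for all }\gamma.
\end{equation}
It is independent of $\pi$, and it commutes with localization, completion, \'etale base change and extension of the ground field. In particular, it is defined on any smooth variety. For $c>0$ we write $\cJ(\fa^{c-})$ for $\cJ(\fa^{c-\epsilon})$ with $\epsilon>0$ small, and set
$$\cQ_c(\fa):=\cJ(\fa^{c-})/\cJ(\fa^c).$$
The number $c$ is a \textit{jumping number} if $\cQ_c(\fa)\ne0$.

If $\fa$ defines a smooth subvariety of codimension $n$, then $\cJ(\fa^c)=\fa^{\lfloor c\rfloor-n+1}$, where nonpositive powers mean $R$. By (\ref{crit}), for a local ring of dimension $n$ we therefore have
\begin{equation}\label{disc}
k_\gamma+1\ge n\,v_\gamma(\fm).
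\end{equation}

\begin{proposition}\label{known}
Let $\fa$ and $\fb$ be nonzero ideals on a smooth affine complex variety.
\begin{itemize}
\item[a)] {\rm(\cite[Theorem 9.4.1]{L})} $R^i\pi_*\cO_Y(K-\lfloor cD\rfloor)=0$ for $i>0$ and $c\ge0$.
\item[b)] {\rm(\cite[Proposition 9.2.28]{L})} If $f$ is a general $\bbC$-linear combination of a finite set of generators of $\fa$, then $\cJ(f^c)=\cJ(\fa^c)$ for all $c<1$.
\item[c)] {\rm(\cite{Mu})} $\cJ((\fa+\fb)^c)\subset\sum_{\lambda+\mu=c}\cJ(\fa^\lambda)\cJ(\fb^\mu)$.
\item[d)] {\rm(\cite{H})} If $\fa\subset\bbC[x_1,\dots,x_n]$ is a monomial ideal, then $\cJ(\fa^c)$ is spanned by the monomials $x^u$ with $u+\mathbf 1$ in the interior of $c\Newt(\fa)$. Here $\Newt(\fa)$ is the Newton polyhedron and $\mathbf 1=(1,\dots,1)$.
\item[e)] {\rm(\cite[Theorem B]{ELSV} and \cite{Ma})} If $f$ has at most an isolated critical point at $x$, and $c\in(0,1)$ is a jumping number of $f$ at $x$, then $e^{-2\pi ic}$ is an eigenvalue of the monodromy on the reduced cohomology of the Milnor fibre at $x$.
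\end{itemize}
\end{proposition}

The following consequence of a) is standard.

\begin{lemma}\label{restrict}
Suppose that the vanishing in Proposition~\ref{known} a) holds for $\pi$. Let $0\ne y\in R$ be such that $\bar R=R/yR$ is again a ring of the above kind. Let $H$ be the divisor of $y$ on $Y$, and suppose that $H+\sum E_\gamma$ is reduced and has simple normal crossings. Then $H\to\Spec\bar R$ is a log resolution of $\fa\bar R$ for which the same vanishing holds, and
$$\cJ((\fa\bar R)^c)=\cJ(\fa^c)\bar R,\qquad \cQ_c(\fa\bar R)\cong\cQ_c(\fa)\otimes_R\bar R.$$
\end{lemma}

\begin{proof}
The divisor $H$ has no exceptional component, so that it gives a log resolution of $\fa\bar R$. By adjunction its relative canonical divisor is $K|_H$. Moreover, $\lfloor cD\rfloor|_H=\lfloor cD|_H\rfloor$. Put $\mathcal L=\cO_Y(K-\lfloor cD\rfloor)$. The cohomology sequence of
$$0\to\mathcal L\xrightarrow{\ y\ }\mathcal L\to\mathcal L|_H\to0$$
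gives the vanishing on $H$ and an isomorphism $\cJ(\fa^c)\otimes\bar R\cong\cJ((\fa\bar R)^c)$. These isomorphisms are compatible with the inclusions as $c$ varies, and the claim follows.
\end{proof}

\begin{notation}
The denominator of a rational number always refers to its expression in lowest terms. For a rational number $\xi>0$, we let $\gap(\xi)$ be the supremum of the numbers $\delta$ for which some nonzero ideal on some smooth complex variety has the jumping number $\xi$ but no jumping number in $(\xi,\xi+\delta)$.
\end{notation}

\section{Relations between gaps and numerical data}

A jumping number has the form $(v_\gamma(g)+k_\gamma+1)/d_\gamma$, usually for many choices of $g$ and $\gamma$. We first show that a gap after it allows a choice for which $v_\gamma(\fm)/d_\gamma$ is large. This will bound the denominator. In the second half of the section we go in the opposite direction, and construct ideals with a prescribed first jumping number and a large gap.

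\begin{lemma}\label{thick}
Suppose that a nonzero ideal $\fa_0$ on a smooth complex variety $X$ has the jumping number $\xi$, and none in $(\xi,\xi+\delta)$. Then there are a local ring $R$ of a closed point of a smooth $n$-dimensional variety, a nonzero ideal $\fa\subset R$, an element $g\in R$ and a divisor $E_\gamma$ on a log resolution of $\fa$ such that
\begin{itemize}
\item[1)] every jumping number of $\fa$ is a jumping number of $\fa_0$;
\item[2)] $g\in\cJ(\fa^{\xi-})$ and $v_\gamma(g)+k_\gamma+1=\xi d_\gamma$;
\item[3)] $v_\gamma(\fm)\ge\delta d_\gamma$;
\item[4)] $1\le n\le\min\{\dim X,\ \xi/\delta\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Replace $X$ by an affine open set meeting the support of $\cQ_\xi(\fa_0)$. If this support has positive dimension, then a general hyperplane section meets it in a nonempty set of smaller dimension. By Bertini's theorem, Lemma~\ref{restrict} applies to the section near any of its points. Hence restriction creates no new jumping numbers and keeps the jumping number $\xi$. We repeat this until the support is finite, and then localize at one of its points. This gives $R$ and $\fa$ satisfying 1), with $1\le n\le\dim X$ and with $\cQ_\xi(\fa)$ nonzero of finite length.

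Let $g\in\cJ(\fa^{\xi-})$ represent a nonzero element of the socle of $\cQ_\xi(\fa)$. Since $g\notin\cJ(\fa^\xi)$, the criterion (\ref{crit}) gives an index $\gamma$ for which 2) holds. For $\xi\le c<\xi+\delta$ we have
$$\fm g\subset\cJ(\fa^\xi)=\cJ(\fa^c),$$
so that $v_\gamma(\fm)+\xi d_\gamma>c\,d_\gamma$. Letting $c$ tend to $\xi+\delta$ proves 3). Finally, (\ref{disc}) gives
$$\xi d_\gamma\ge k_\gamma+1\ge n\,v_\gamma(\fm)\ge n\delta d_\gamma,$$
which completes the proof of 4).
\end{proof}

\begin{lemma}\label{milnor}
Let $R$ be the local ring of a closed point of a smooth $n$-dimensional complex variety, and let $\fb\supset\fm^M$ be an ideal. If $\xi$ is a jumping number of $\fb$ with denominator $N$, and $r>\xi$ is an integer, then
$$\varphi(N)\le(rM-1)^n.$$
\end{lemma}

\begin{proof}
Using \'etale coordinates, we may assume that $\fb$ is an ideal of $\bbC[x_1,\dots,x_n]$ containing $(x_1,\dots,x_n)^M$. Choose generators of $\fb^r$, one of which is $x_1^{rM}+\dots+x_n^{rM}$, and let $f$ be a general linear combination of them. By the semicontinuity of the Milnor number, the Milnor number of $f$ at the origin is at most $(rM-1)^n$.

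By Proposition~\ref{known} b), $\xi/r<1$ is a jumping number of $f$ at the origin. So $e^{-2\pi i\xi/r}$ is a monodromy eigenvalue by Proposition~\ref{known} e). Its order $N'$ is a multiple of $N$. The characteristic polynomial of the monodromy has integer coefficients, and its degree is the Milnor number. Hence $\varphi(N)\le\varphi(N')\le(rM-1)^n$.
\end{proof}

The next lemma produces monomial ideals from a system of weights. Each indeterminate $\tau$ in it stands for $c_\tau$ variables of the same weight.

\begin{lemma}\label{weights}
Let $\mathcal T$ be a finite set of indeterminates and $M$ a positive integer. For every $\tau\in\mathcal T$, let there be given a rational weight $w_\tau\ge1/M$, a positive integer $c_\tau$, and a monomial $F_\tau=\prod_{\sigma\in\mathcal T}\sigma^{u_{\tau\sigma}}$ with $u_{\tau\tau}>0$. Suppose that
\begin{itemize}
\item[i)] $\sum_\sigma u_{\tau\sigma}w_\sigma=1$ for every $\tau$;
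\item[ii)] $\displaystyle\sum_{\tau\ne\sigma}\frac{c_\tau}{u_{\tau\tau}}\,u_{\tau\sigma}\le c_\sigma$ for every $\sigma$.
\end{itemize}
Then $\xi=\sum_\tau c_\tau w_\tau$ is the first jumping number of a monomial ideal of finite colength which has no jumping number in $(\xi,\xi+1/M)$.
\end{lemma}

\begin{proof}
By ii), the map
$$(\lambda_\sigma)_\sigma\longmapsto\Bigl(\frac{c_\sigma-\sum_{\tau\ne\sigma}\lambda_\tau u_{\tau\sigma}}{u_{\sigma\sigma}}\Bigr)_\sigma$$
takes the box $\prod_\sigma[0,c_\sigma/u_{\sigma\sigma}]$ to itself. Brouwer's theorem gives a fixed point. Thus there are $\lambda_\tau\ge0$ with $\sum_\tau\lambda_\tau u_{\tau\sigma}=c_\sigma$ for all $\sigma$. Multiplying by $w_\sigma$ and summing, we get $\sum_\tau\lambda_\tau=\xi$.

Take a polynomial ring with $c_\sigma$ variables of type $\sigma$ and weight $w_\sigma$, for each $\sigma$. Let $\fb$ be generated by the monomials of weight at least $1$. For a fixed $\tau$, consider all monomials which have degree $u_{\tau\sigma}$ in the variables of type $\sigma$, for every $\sigma$. They lie in $\fb$ by i). The average of their exponent vectors is a point $p_\tau\in\Newt(\fb)$ whose coordinates of type $\sigma$ equal $u_{\tau\sigma}/c_\sigma$. Therefore
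$$\mathbf 1=\sum_\tau\lambda_\tau p_\tau\in\xi\Newt(\fb).$$
As $\mathbf 1$ has weight $\xi$, it is a boundary point of $\xi\Newt(\fb)$. The ideal $\fb$ contains the $M$-th power of every variable, so that also
$$\mathbf 1+e_i\in(\xi+1/M)\Newt(\fb)$$
for each standard basis vector $e_i$. A point of $c'\Newt(\fb)$ with positive coordinates is interior to $c\Newt(\fb)$ when $0<c<c'$. By Proposition~\ref{known} d), $\cJ(\fb^c)$ is thus the unit ideal for $c<\xi$, and the ideal of the origin for $\xi\le c<\xi+1/M$.
\end{proof}

We now come to the main lemma of this section. Weights close to $1/L$ with sum $\xi$ leave room for about $\xi L$ variables. We let almost every one of them carry one digit of a multiple of $N$, in a base close to $-L$. The digits are split into two halves, so that the few remaining variables are not overused in the sense of condition ii).

\begin{lemma}\label{construction}
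Let $0<\alpha<\beta$ and $0<\epsilon<1$. There is a number $q_0$ with the following property. Let $q\ge q_0$ be an integer, put $L=q^2+1$, and let $\xi\in[\alpha,\beta]$ be a rational number whose denominator $N$ satisfies
$$\log N\le(1-\epsilon)\,\xi L\log L.$$
Then $\xi$ is the first jumping number of a monomial ideal of finite colength which has no jumping number in $(\xi,\xi+1/(L+2))$.
\end{lemma}

\begin{proof}
We will apply Lemma~\ref{weights} with $M=L+2$. Throughout, $q$ is sufficiently large, and the implied constants depend only on $\alpha,\beta,\epsilon$. Put
$$B=L-5q,\qquad C=\lceil\beta\rceil+1.$$
For an integer $0\le a<q^2$ we write $a=a'+qa''$ with $0\le a',a''<q$.

\smallskip
\noindent\textit{The digits.} Let $s$ be the least positive even integer with $B^s\ge(B+1)qN$. Then $s\le4+\log N/\log B$. As $\log B/\log L\to1$, we get
\begin{equation}\label{s}
s\le(1-\epsilon/2)\,\xi L.
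\end{equation}
Choose a multiple $z_0$ of $(B+1)qN$ with $|z_0-\frac34B^{s+2}|\le B^s$. Define integers $z_j$ and $a_j$ by
\begin{equation}\label{digits}
z_{j-1}+Bz_j+a_j=0,\qquad0\le a_j<B\qquad(j=1,\dots,s).
\end{equation}
Since $|z_j+z_{j-1}/B|<1$ and $s$ is even, we have $|z_s-z_0/B^s|<2$, whence $|z_s-\frac34B^2|<3$. We can therefore write
$$z_s+a_{s+1}=B_1B,\qquad0\le a_{s+1}<B,\qquad B/2\le B_1\le B,$$
with integers $a_{s+1}$ and $B_1$. Summing the equations (\ref{digits}) gives
$$z_1+\dots+z_s=\rho-\frac{z_0}{B+1},\qquad\text{where}\quad\rho=\frac{z_s-(a_1+\dots+a_s)}{B+1}.$$
So $\rho$ is an integer, $z_1+\dots+z_s\equiv\rho\pmod{qN}$, and $|\rho|\le B+s\le q^3$.

\smallskip
\noindent\textit{The weights.} Let $\mathcal T=\{X_1,\dots,X_s,P,Q,H,U,V,W\}$. We call the first $s+3$ indeterminates \textit{labelled}, and give them the labels
$$z_{X_j}=z_j,\qquad z_P=1,\qquad z_Q=q,\qquad z_H=-B.$$
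Put $\theta=\xi L/q$, so that $qN\theta\in\bbZ$. For a labelled $\tau$, let $t_\tau\in[0,1)$ be the fractional part of $z_\tau\theta$, and set $w_\tau=(1-t_\tau q^{-2})/L$. Further, set
$$w_U=\frac{1+q^{-2}}{L},\qquad w_V=\frac{1+q^{-1}}{L},\qquad w_W=\frac1L.$$
All weights are at least $(1-q^{-2})/L\ge1/(L+2)$.

\smallskip
\noindent\textit{The monomials.} With the convention $X_0=1$, put
\begin{align*}
G_{X_j}&=X_j^{B}\,X_{j-1}\,P^{a_j'}Q^{a_j''},&G_P&=P^BH,\\
G_H&=H^{B_1}X_s\,P^{a_{s+1}'}Q^{a_{s+1}''},&G_Q&=Q^BH^q.
\end{align*}
Each $G_\tau$ has degree at most $B+2q<q^2$. The sum of the labels of its factors, counted with multiplicity, is $-z_0$ for $\tau=X_1$ and is $0$ otherwise. In either case it is divisible by $qN$. Hence the corresponding sum $\kappa_\tau$ of the numbers $t_\sigma$ is an integer, and $0\le\kappa_\tau<q^2$. Set
$$F_\tau=G_\tau\,U^{\kappa_\tau'}V^{\kappa_\tau''}W^{e_\tau},$$
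where $e_\tau$ is chosen so that $F_\tau$ has degree $L$. We have $e_\tau\ge0$, because $B+4q\le L$. The weight of $F_\tau$ is
$$\frac1L\Bigl(L-\frac{\kappa_\tau}{q^2}+\frac{\kappa_\tau'}{q^2}+\frac{\kappa_\tau''}{q}\Bigr)=1.$$
Finally, the monomials
$$F_U=U^{q^2},\qquad F_V=V^{q^2-q}\,W^2,\qquad F_W=W^L$$
have weight $1$, too. So condition i) holds.

\smallskip
\noindent\textit{The numbers $c_\tau$.} Set $c_{X_j}=1$. Let $c_H$ be the least integer for which
$$b:=Bc_H-q^3-\rho-Cq(q+1)\ge0.$$
Then $0\le b<B$ and $1\le c_H=O(q)$. Put $c_P=Cq+b'$ and $c_Q=Cq+b''$. This gives
\begin{equation}\label{hub}
c_P+qc_Q=Bc_H-q^3-\rho\le Bc_H.
\end{equation}
Summing over the labelled indeterminates, we find $\sum c_\tau z_\tau\equiv-q^3\pmod{qN}$. Consequently
$$\Theta:=\sum c_\tau t_\tau\equiv-q^3\theta=-\xi Lq^2\pmod{\bbZ}.$$
Choose integers $c_U,c_V\in[Cq,Cq+q)$ such that $c_U+qc_V$ is congruent modulo $q^2$ to the integer $\xi Lq^2+\Theta$. Then
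$$n:=\frac{\xi Lq^2+\Theta-c_U-qc_V}{q^2}$$
is an integer, and $n\ge\xi L-O(1)$. Define $c_W$ by $\sum_{\tau\in\mathcal T}c_\tau=n$. By (\ref{s}),
\begin{equation}\label{ballast}
c_W\ge\tfrac12\epsilon\alpha L-O(q)>0.
\end{equation}
With these choices
$$\sum_{\tau\in\mathcal T}c_\tau w_\tau=\frac1L\Bigl(n+\frac{c_U+qc_V-\Theta}{q^2}\Bigr)=\xi.$$

\smallskip
\noindent\textit{Condition ii).} Denote its left hand side by $\ell_\sigma$. First note that
$$\sum_{\tau\text{ labelled}}\frac{c_\tau}{u_{\tau\tau}}\le\frac{s+c_P+c_Q+2c_H}{B}\le C.$$
If $\sigma$ is one of $P,Q,U,V$, then apart from $F_\sigma$ it occurs only in monomials $F_\tau$ with $\tau$ labelled, and there with exponent less than $q$. So $\ell_\sigma\le Cq\le c_\sigma$. Next, $\ell_{X_j}=1/B$ for $j<s$, and $\ell_{X_s}=c_H/B_1\le1$. By (\ref{hub}) we have $\ell_H=(c_P+qc_Q)/B\le c_H$. Finally, $e_H\le L$, and $e_\tau\le5q$ for the other labelled $\tau$. Thus
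$$\ell_W\le5qC+\frac{Lc_H}{B_1}+\frac{2c_V}{q^2-q}=O(q),$$
which is at most $c_W$ by (\ref{ballast}). The claim now follows from Lemma~\ref{weights}.
\end{proof}

\section{Main results}

We begin with the bound for the denominators.

\begin{theorem}\label{bound}
Let $\xi$ be a jumping number, with denominator $N$, of a nonzero ideal on a smooth complex variety $X$. If there is no jumping number in $(\xi,\xi+\delta)$, then $\delta\le\xi$ and
$$\varphi(N)\le\bigl((\lfloor\xi\rfloor+1)\lceil1/\delta\rceil\bigr)^{\min\{\dim X,\ \xi/\delta\}}.$$
\end{theorem}

\begin{proof}
Take $R$, $\fa$, $g$ and $\gamma$ as in Lemma~\ref{thick}. Part 4) gives $\delta\le\xi$. Put $M=\lceil1/\delta\rceil$ and $\fb=\fa+\fm^M$. By part 3) we have $v_\gamma(\fm^M)\ge d_\gamma$, so that $v_\gamma(\fb)=d_\gamma$. Applying (\ref{crit}) on a log resolution of $\fb$ which dominates $Y$, we see from part 2) that $g\notin\cJ(\fb^\xi)$. On the other hand, $g\in\cJ(\fa^{\xi-})\subset\cJ(\fb^{\xi-})$. Hence $\xi$ is a jumping number of $\fb$. It remains to use Lemma~\ref{milnor} with $r=\lfloor\xi\rfloor+1$, together with part 4).
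\end{proof}

\begin{corollary}\label{finite}
Let $\delta>0$. Consider all nonzero effective divisors on smooth complex varieties, of any dimension, whose consecutive jumping numbers differ by at least $\delta$. All their jumping numbers have denominator at most $2\lceil1/\delta\rceil^{2/\delta}$. In particular, only finitely many sets of jumping numbers occur.
\end{corollary}

\begin{proof}
Since $\cJ(f^{c+1})=f\cJ(f^c)$, the set is determined by its part in $(0,1]$. For $\xi<1$ use Theorem~\ref{bound} and the inequality $N\le2\varphi(N)^2$.
\end{proof}

\begin{example}
The set $\{3/5,1\}+\bbZ_{\ge0}$ is periodic and satisfies the inequality $\xi_{i+1}-\xi_i\le\xi_1$ of~\cite{ELSV}. Nevertheless, it is not a set of jumping numbers in any dimension. Indeed, Lemma~\ref{thick} with $\xi=3/5$ and $\delta=2/5$ would give $n=1$. Then $\fa=(x^d)$ with $5\mid d$, and $1/d<3/5$ would be a jumping number.
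\end{example}

\begin{example}
In fixed dimension $n$ the exponent in Theorem~\ref{bound} cannot be lowered. Take primes $p_1<\dots<p_n<2p_1$. The first jumping number of $(x_1^{p_1},\dots,x_n^{p_n})$ is $\sum1/p_i$, and it is followed by a gap $\delta=1/p_n$. Here $\varphi(N)=\prod(p_i-1)\ge(4\delta)^{-n}$.

Smoothness cannot be weakened to log terminal singularities. The maximal ideal of the cone over a rational normal curve of degree $e$ has the jumping numbers $2/e+\bbZ_{\ge0}$.
\end{example}

In the setting of~\cite{HJ}, the factorization into simple ideals replaces the monodromy argument and gives an optimal constant.

\begin{proposition}\label{surface}
Let $\fa$ be a complete ideal of finite colength in a two-dimensional regular local ring with algebraically closed residue field, of any characteristic. If $\xi$ and $\xi+\delta$ are consecutive jumping numbers and $\xi$ has denominator $N$, then $N\delta^2\le1$.
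\end{proposition}

\begin{proof}
Work on the minimal principalization of $\fa$. As $\cQ_\xi(\fa)$ has finite length, the second paragraph of the proof of Lemma~\ref{thick} applies. It gives a vertex $\gamma$ of the dual graph with $\xi d_\gamma\in\bbZ$ and $v_\gamma(\fm)\ge\delta d_\gamma$.

Among the base points equal or infinitely near to the point $x_\gamma$ whose blowup creates $E_\gamma$, choose a maximal one $x_\mu$. The corresponding simple ideal $\mathfrak p_\mu$ is a factor of $\fa$. By the reciprocity formula (see~\cite[Section 2]{HJ}),
$$\ord(\fa)\ge\ord(\mathfrak p_\mu)=v_\mu(\fm)\ge v_\gamma(\fm).$$
Thus $d_\gamma\ge\ord(\fa)\,v_\gamma(\fm)\ge v_\gamma(\fm)^2\ge\delta^2d_\gamma^2$, and $N\le d_\gamma\le\delta^{-2}$.
\end{proof}

\begin{remark}
For the first jumping number of the integral closure of $(x^p,y^{p+1})$ one has $N\delta^2=p/(p+1)$. So the constant is optimal.
\end{remark}

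We can now prove our main result.

\begin{theorem}\label{law}
Let $0<\alpha<\beta$ and $0<\epsilon<1$. There is a number $N_0$ such that
$$(1-\epsilon)\,\xi\,\frac{\log\log N}{\log N}\le\gap(\xi)\le(1+\epsilon)\,\xi\,\frac{\log\log N}{\log N}$$
for every rational number $\xi\in[\alpha,\beta]$ with denominator $N\ge N_0$. A gap at least as large as the left hand side is attained by a monomial ideal of finite colength whose first jumping number is $\xi$.
\end{theorem}

\begin{proof}
Suppose that $\xi$ is followed by a gap $\delta>(1+\epsilon)\xi\log\log N/\log N$. For large $N$ we then have $(\lfloor\xi\rfloor+1)\lceil1/\delta\rceil\le\log N$. Theorem~\ref{bound} gives
$$\log\varphi(N)\le\frac\xi\delta\log\log N<\frac{\log N}{1+\epsilon}.$$
This is impossible for large $N$, because $\log\varphi(N)/\log N\to1$.

For the lower bound, let $q$ be the least positive integer such that $L=q^2+1$ satisfies $\log N\le(1-\epsilon/2)\xi L\log L$. As $N\to\infty$, we have $q\to\infty$ and
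$$L+2=(1+o(1))\,\frac{\log N}{(1-\epsilon/2)\,\xi\log\log N},$$
uniformly in $\xi$. Now apply Lemma~\ref{construction} with $\epsilon/2$ in place of $\epsilon$.
\end{proof}

\begin{corollary}\label{single}
Let $0<\epsilon<1$, and let $\xi\in(0,1)$ be a rational number whose denominator $N$ is sufficiently large in terms of $\epsilon$.
\begin{itemize}
\item[a)] If $1-\xi\le(1-\epsilon)\log\log N/\log N$, then $\xi$ is the only jumping number in $(0,1)$ of some isolated hypersurface singularity.
\item[b)] If $1-\xi\ge(1+\epsilon)\log\log N/\log N$, then every ideal on a smooth complex variety which has the jumping number $\xi$ has another one in $(\xi,1)$.
\end{itemize}
\end{corollary}

\begin{proof}
We use Theorem~\ref{law} on $[1/2,1]$ with $\epsilon/2$. In case a), $\xi$ tends to $1$ as $N\to\infty$. So there is a monomial ideal of finite colength whose only jumping number in $(0,1)$ is $\xi$. A general linear combination of its generators has an isolated singularity at the origin, and Proposition~\ref{known} b) applies. If b) failed, we would have $1-\xi\le\gap(\xi)$. Then $\xi\ge1/2$ by Theorem~\ref{bound}, and Theorem~\ref{law} gives a contradiction.
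\end{proof}

We turn to the realization problem. Lemma~\ref{thick} bounds the number of variables, but truncating an ideal in general creates new jumping numbers. We must therefore treat all jets at once, which leads to power series. Three lemmas are needed. The first brings us back from power series to varieties.

\begin{lemma}\label{algebraize}
Let $\fa$ be a nonzero ideal of $R=\bbC[[x_1,\dots,x_n]]$ and let $M\ge1$. There are a domain $A$ smooth over $\bbC[x]=\bbC[x_1,\dots,x_n]$, a homomorphism $A\to R$ of $\bbC[x]$-algebras and an ideal $\fa_A\subset A$ with $\fa_AR=\fa$, such that
\begin{itemize}
\item[1)] $\cJ(\fc^c)R=\cJ((\fc R)^c)$ for all $c$, when $\fc$ is $\fa_A$ or $\fa_A+(x)^MA$;
\item[2)] $\fa$ has the same jumping numbers as the localization of $\fa_A$ at the image $o\in\Spec A$ of the closed point.
\end{itemize}
\end{lemma}

\begin{proof}
Let $Y\to\Spec R$ be a common log resolution of $\fa$ and $\fa+\fm^M$. By Popescu's theorem~\cite{P}, $R$ is a filtered colimit of smooth $\bbC[x]$-algebras. By~\cite[\S8]{EGA}, the following data descend to one of these algebras $A$:
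\begin{itemize}
\item generators of $\fa$, which define $\fa_A$;
\item the projective scheme $Y$, to a scheme $Y_A$ which maps isomorphically over the set $u\ne0$, for some $u\in A$ with nonzero image in $R$;
\item the ideals of the $E_\gamma$, to locally principal ideals $I_\gamma$ on $Y_A$;
\item the expressions of $\fa\cO_Y$, of $(\fa+\fm^M)\cO_Y$ and of the zeroth Fitting ideal of $\Omega_{Y/R}$ as products of powers of these ideals.
\end{itemize}
The completion $\widehat A$ of $A$ at $o$ maps onto $R$. We can thus write $\widehat A=\bbC[[x,y_1,\dots,y_e]]$ with $R=\widehat A/(y)$. Put $Y'=Y_A\times_A\widehat A$. Then $Y$ is the subscheme of $Y'$ defined by $(y)$.

Let $p$ be a closed point of $Y'$. It lies on $Y$, and $\cO_{Y',p}/(y)$ is regular of dimension $n$. So $\cO_{Y',p}$ has embedding dimension at most $n+e$. The closure in $Y'$ of the set $u\ne0$ is integral, and proper and birational over $\Spec\widehat A$. It contains a dense open subset of $Y$, and hence contains $p$. By the dimension formula its local ring at $p$ has dimension $n+e$. It follows that $\cO_{Y',p}$ is regular of dimension $n+e$, and that $Y'$ equals this closure. Moreover, $y_1,\dots,y_e$ and the generators of those $I_\gamma$ which vanish at $p$ form part of a regular system of parameters.

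By faithful flatness and properness, after shrinking $\Spec A$ around $o$ we may assume that $A$ is a domain and that $Y_A$ is a log resolution of both ideals $\fc$. The vanishing of Proposition~\ref{known} a) passes to $Y'$ by flat base change. We can now apply Lemma~\ref{restrict} successively to $y_1,\dots,y_e$. This gives 1), and also $\cQ_c(\fa)\cong\cQ_c(\fa_A)\otimes_AR$. Nakayama's lemma then gives 2).
\end{proof}

\begin{lemma}\label{sandwich}
Let $\fa$ be a nonzero ideal of $\bbC[[x_1,\dots,x_n]]$, let $j\ge1$, and put $\fb=\fa+\fm^{j(j+n)}$. For $c\ge1/j$ we have
$$\cJ(\fa^c)\subset\cJ(\fb^c)\subset\cJ(\fa^{c-1/j})+\fm^j.$$
\end{lemma}

\begin{proof}
The first inclusion is clear. Put $M=j(j+n)$ and take $A$ as in Lemma~\ref{algebraize}. The ideal $(x)A$ defines a smooth subvariety of codimension $n$. We apply Proposition~\ref{known} c) on $\Spec A$ and extend to the power series ring. This gives
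$$\cJ(\fb^c)\subset\sum_{\lambda+\mu=c}\cJ(\fa^\lambda)\,\fm^{\lfloor M\mu\rfloor-n+1}.$$
The terms with $\mu\ge1/j$ lie in $\fm^j$, and the others lie in $\cJ(\fa^{c-1/j})$.
\end{proof}

\begin{lemma}\label{definable}
Let $n,M,m,d\ge1$ and a rational number $c\ge0$ be given. Consider polynomials $h,g_1,\dots,g_m$ of degree less than $d$ in $n$ variables, and put $\fb=(g_1,\dots,g_m)+(x)^M$. One can compute a first order formula of the language of rings, in the coefficients of these polynomials, which over $\bbC$ expresses $h\in\cJ(\fb^c)$.
\end{lemma}

\begin{proof}
The tuples $(g_i)$ form an affine space over $\bbQ$. We partition it into finitely many smooth affine varieties, over each of which the family of ideals has a simultaneous log resolution. By this we mean a log resolution of the total family which is smooth over the base together with all intersections of the $E_\gamma$, and which is birational on each fibre. Such a partition exists by resolution of singularities, generic smoothness and noetherian induction. Whether given equations define such data can be checked with Gr\"obner bases and the Jacobian criterion. So the data can be found by exhaustive search.

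By (\ref{crit}), $h\in\cJ(\fb^c)$ if and only if, for each $\gamma$, the pullback of $h$ vanishes to order at least $\lfloor cd_\gamma\rfloor-k_\gamma$ along the relevant fibre of $E_\gamma$. On each of finitely many affine charts, this says that finitely many fibrewise derivatives vanish at all points of that fibre. This is a first order condition.
\end{proof}

\begin{theorem}\label{decide}
There is an algorithm which, given a rational number $T>0$ and a finite set $S\subset(0,T)\cap\bbQ$, decides whether $S$ is the set of jumping numbers smaller than $T$ of a nonzero ideal on some smooth complex variety. For $T=1$, this is the case if and only if $S$ is realized by a principal ideal.
\end{theorem}

\begin{proof}
We may assume that $S$ is not empty. Let $\delta$ be the least distance between two elements of $S^*=S\cup\{0,T\}$, and fix an integer $j_0>\max\{2,T\}/\delta$.

Let $\xi\in S$, let $\fa$ be an ideal of $R=\bbC[[x_1,\dots,x_n]]$, and let $j\ge j_0$. Put $\eta=1/j$ and $\fb_j=\fa+\fm^{j(j+n)}$. We say that $\fa$ \textit{passes the $j$-th test for $\xi$} if
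\begin{itemize}
\item[i)] $\cJ(\fb_j^{\,s+\eta})\subset\cJ(\fb_j^{\,s'-\eta})+\fm^j$ whenever $s<s'$ are consecutive in $S^*$;
\item[ii)] $\cJ(\fb_j^{\,\xi-\eta})\not\subset\cJ(\fb_j^{\,\xi+\eta})+\fm^{j_0}$.
\end{itemize}
The test depends only on $\fb_j$. All multiplier ideals in it contain $\fb_j^{\lceil T\rceil}$, and hence a known power of $\fm$. By Lemma~\ref{definable} the test is therefore a computable first order condition on the coefficients of generators of $\fb_j$. We claim that $S$ is realizable if and only if the following holds:
\begin{itemize}
\item[$(*)$] for every $\xi\in S$ and every $j\ge j_0$, there are $1\le n\le T/\delta$ and an ideal of $\bbC[[x_1,\dots,x_n]]$ passing the tests $j_0,\dots,j$ for $\xi$.
\end{itemize}

Suppose first that $S$ is realizable, and let $\xi\in S$. Take $\fa$, $g$ and $\gamma$ as in Lemma~\ref{thick}, so that $n\le T/\delta$. Every element of $\cJ(\fa^\xi)$ has larger $v_\gamma$-value than $g$, and
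$$v_\gamma(\fm^{j_0})\ge j_0\delta d_\gamma>Td_\gamma>v_\gamma(g).$$
Hence $g\notin\cJ(\fa^\xi)+\fm^{j_0}$, and this remains true after completion. As $\fa$ has no jumping number in $(s,s')$, Lemma~\ref{sandwich} gives
$$\cJ(\fb_j^{\,s+\eta})\subset\cJ(\fa^s)+\fm^j=\cJ(\fa^{s'-\eta})+\fm^j\subset\cJ(\fb_j^{\,s'-\eta})+\fm^j.$$
It also gives $g\in\cJ(\fb_j^{\,\xi-\eta})$ and $\cJ(\fb_j^{\,\xi+\eta})\subset\cJ(\fa^\xi)+\fm^{j_0}$. So $\fa$ passes all the tests, and $(*)$ holds.

Conversely, assume $(*)$ and let $\xi\in S$. There are only finitely many choices for $n$, so one of them works for all $j$. Consider the countable system of first order conditions on a sequence of ideals $(\fb_j)_{j\ge j_0}$ which says that $\fb_j=\fb_{j+1}+\fm^{j(j+n)}$ and that $\fb_j$ passes the $j$-th test. Every finite subsystem has a solution. Since $\bbC$ is an uncountable algebraically closed field, it is $\aleph_1$-saturated, and the whole system has a solution. Put $\fa=\bigcap_j\fb_j$. By the completeness of $R$ we have $\fa+\fm^{j(j+n)}=\fb_j$, so that $\fa$ passes all the tests. Condition ii) for large $j$ shows that $\fa\ne0$.

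Let $s<s'$ be consecutive in $S^*$ and let $s<c<s'$. For large $j$, condition i) and Lemma~\ref{sandwich} give
$$\cJ(\fa^s)=\cJ(\fa^{s+\eta})\subset\cJ(\fa^{s'-2\eta})+\fm^j\subset\cJ(\fa^c)+\fm^j.$$
By Krull's intersection theorem, $\cJ(\fa^s)=\cJ(\fa^c)$. Thus all jumping numbers of $\fa$ below $T$ belong to $S$. If $\xi$ were not one of them, then for large $j$ we would have
$$\cJ(\fb_j^{\,\xi-\eta})\subset\cJ(\fa^{\xi-2\eta})+\fm^j=\cJ(\fa^{\xi+\eta})+\fm^j\subset\cJ(\fb_j^{\,\xi+\eta})+\fm^{j_0},$$
contrary to ii).

We now use Lemma~\ref{algebraize} and shrink $\Spec A$ around $o$. This gives an ideal $\fa_\xi$ on a smooth affine variety $X_\xi$ whose jumping numbers below $T$ include $\xi$ and belong to $S$. Take the product of the pullbacks of these ideals to $\prod_{\xi\in S}X_\xi$. The product of the log resolutions is a log resolution of it. By the K\"unneth formula, its multiplier ideals are the external products of the $\cJ(\fa_\xi^c)$. Its set of jumping numbers is therefore the union of those of the factors, and it realizes $S$. This proves the claim. As the variety is affine, the last assertion of the theorem follows from Proposition~\ref{known} b).

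A realization on a smooth affine complex variety also gives one defined over $\overline\bbQ$. Indeed, it is defined over the function field of some $\overline\bbQ$-variety, and we spread it out over that variety. After shrinking the base, the total space is smooth and has the same jumping numbers below $T$ as the generic fibre.

The algorithm consists of two searches run in parallel. The first enumerates ideals on smooth affine varieties over $\overline\bbQ$ together with log resolutions. It computes their multiplier ideals for $c<T$ as direct images, and stops if the jumping numbers form the set $S$. The second runs through $j=j_0,j_0+1,\dots$ and decides by quantifier elimination whether the requirement in $(*)$ holds for this $j$ and all $\xi\in S$. It stops if the requirement fails. By what we have proved, exactly one of the two searches stops.
\end{proof}

\begin{thebibliography}{99}

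\bibitem{BV} H. Baumers and W. Veys, \textit{Contribution of jumping numbers by exceptional divisors}, with an appendix by K. E. Smith and K. Tucker, arXiv:1607.08815.

\bibitem{CFGG} F. R. K. Chung, Z. F\"uredi, M. R. Garey and R. L. Graham, \textit{On the fractional covering number of hypergraphs}, SIAM J. Discrete Math. \textbf{1} (1988), 45--49.

\bibitem{dFEM} T. de Fernex, L. Ein and M. Musta\c t\u a, \textit{Shokurov's ACC conjecture for log canonical thresholds on smooth varieties}, Duke Math. J. \textbf{152} (2010), 93--114.

\bibitem{dFM} T. de Fernex and M. Musta\c t\u a, \textit{Limits of log canonical thresholds}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{42} (2009), 491--515.

\bibitem{ELSV} L. Ein, R. Lazarsfeld, K. E. Smith and D. Varolin, \textit{Jumping coefficients of multiplier ideals}, Duke Math. J. \textbf{123} (2004), 469--506.

\bibitem{EGA} A. Grothendieck, \textit{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie}, Publ. Math. IH\'ES \textbf{28} (1966).

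\bibitem{H} J. A. Howald, \textit{Multiplier ideals of monomial ideals}, Trans. Amer. Math. Soc. \textbf{353} (2001), 2665--2671.

\bibitem{HJ} E. Hyry and T. J\"arvilehto, \textit{Jumping numbers and ordered tree structures on the dual graph}, arXiv:1001.1220.

\bibitem{J} T. J\"arvilehto, \textit{Jumping numbers of a simple complete ideal in a two-dimensional regular local ring}, Mem. Amer. Math. Soc. \textbf{214} (2011), no.~1009.

\bibitem{K} J. Koll\'ar, \textit{Which powers of holomorphic functions are integrable?}, arXiv:0805.0756.

\bibitem{L} R. Lazarsfeld, \textit{Positivity in algebraic geometry II}, Springer, Berlin, 2004.

\bibitem{Ma} B. Malgrange, \textit{Le polyn\^ome de Bernstein d'une singularit\'e isol\'ee}, Lecture Notes in Math. \textbf{459}, Springer, 1975, 98--119.

\bibitem{Mu} M. Musta\c t\u a, \textit{The multiplier ideals of a sum of ideals}, Trans. Amer. Math. Soc. \textbf{354} (2002), 205--217.

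\bibitem{P} D. Popescu, \textit{General N\'eron desingularization and approximation}, Nagoya Math. J. \textbf{104} (1986), 85--115.

\end{thebibliography}

\end{document}
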